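\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\bf Higher twist and local duality in the resonance region of two-dimensional QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}

We separate leading and higher twist in the resonance region analytically, in two-dimensional QCD at large $N_c$ with arbitrary positive quark masses. The strength of each resonance is derived through order $1/Q^2$, with an error bound that is uniform up to threshold. An average over three neighboring resonances equals the parton result times $1+C_{HT}/Q^2$, where $C_{HT}$ is fixed by the valence distributions. The non-local term reported by Mondejar and Pineda as a breakdown of the operator product expansion in this theory is shown to be absent. The limit $C_{HT}\to-Q^2$ at the real photon point is also derived.

\end{abstract}

PACS number(s): 11.15.Pg, 11.10.Kk, 12.38.Aw, 13.60.Hb

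$keywords$: Structure function; Higher twist; Quark-hadron duality; 't Hooft model

\newpage

QCD has not yet explained why a structure function made of a few resonances follows a curve calculated from partons. The effect was found by Bloom and Gilman [1] and confirmed at low $Q^2$ at Jefferson Lab [2]. Ruan, Wang, Chen and Zhu [3] described the averaged data by
$$\overline F(\xi,Q^2)=F^{LT}+F^{HT}=\left[1+\frac{C_{HT}(\xi,Q^2)}{Q^2}\right]F^{LT},\eqno(1)$$
where $\xi$ is the Nachtmann variable, and LT and HT denote leading and higher twist. They extracted $C_{HT}$ using a model of the valence quarks and argued that $C_{HT}\to-Q^2$ as $Q^2\to0$. They also proposed that the average removes the long distance correlations among partons and keeps only the short distance ones. In current analyses the higher twist term is still a fitted function [4].

The operator product expansion (OPE) supports such a picture for moments [5], and quark models illustrate it [6]. A sharper test is possible in two-dimensional QCD at large $N_c$ [7], a confining gauge theory whose final states are all narrow resonances. Einhorn [8] established duality there at leading order. Mondejar and Pineda [9,10] computed the $1/Q^2$ correction and found that a non-local operator survives the sum over resonances. They concluded that the OPE breaks down, which would also contradict the proposal of [3]. We know of no later resolution. In this work we show that this term is absent, and we derive Eq. (1) in this theory with a controlled error.

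Two questions must be answered: (a) how strongly is a single resonance excited, including the $1/Q^2$ term? (b) which part of this strength survives the average? We first fix the notation and state the answers.

We use units $g^2N_c/2\pi=1$. The mesons contain a quark of flavor 1 and an antiquark of a different flavor 2. The flavors have masses $m_i>0$ and charges $e_i$, and we put $\alpha_i=m_i^2-1$, $\kappa=\alpha_1+\alpha_2$. The real, normalized wave functions and the squared masses obey
$$H\psi_n\equiv V\psi_n-{\rm Pf}\!\int_0^1\frac{\psi_n(y)\,dy}{(y-z)^2}=s_n\psi_n,\qquad V=\frac{\alpha_1}{z}+\frac{\alpha_2}{1-z},\eqno(2)$$
where Pf is the finite part. The target is any one of these states, with wave function $\phi$ and mass $M$. Its valence distributions are $q_i=\phi_i^2$, with $\phi_1=\phi(\xi)$ and $\phi_2=\phi(1-\xi)$. We write $\langle\,,\rangle$ for the scalar product on $(0,1)$, and drop the index $n$ when one resonance is considered.

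We take four results from the literature. First, each eigenfunction is smooth inside the interval and has power behavior at its ends [7], so that
$$|\phi^{(j)}(k)|\le C_j\,k^{\beta_1-j}(1-k)^{\beta_2-j},\qquad \pi\beta_i\cot\pi\beta_i=-\alpha_i,\quad 0<\beta_i<1.\eqno(3)$$
Second, $a=\langle\psi,1/z\rangle$ and $\bar a=\langle\psi,1/(1-z)\rangle$ satisfy the parity relation [11]
$$c\equiv m_1a=\sigma m_2\bar a,\qquad\sigma=(-1)^n.\eqno(4)$$
We choose the sign of $\psi$ so that $c\ge0$. Third, the spectrum is [12]
$$s_n=\pi^2n+\kappa\ln n+{\rm const}+O(\ln n/n),\eqno(5)$$
so the mean level spacing is $\Delta(s)=\pi^2(1+\kappa/s)$.

The fourth result is the exact form factor [8,10]. Here $\xi=-q^+/P^+$ and $W^2=(1-\xi)(M^2+Q^2/\xi)$. Apart from a kinematic factor, the single structure function of the theory is
$$F=\sum_nB_n^2\,\delta(W^2-s_n),\qquad B_n=\frac{Q^2\langle n|j^+|P\rangle}{2\xi P^+}=e_1B^{(1)}-e_2B^{(2)}.\eqno(6)$$
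At $W^2=s$ define
$$\ell=\frac{\xi}{1-\xi},\qquad\epsilon=\frac{Q^2}{\ell}=s-(1-\xi)M^2,\qquad f(z)=\phi(\xi+(1-\xi)z)$$
for $-\ell<z<1$. Then
$$B^{(1)}=\epsilon\langle\psi,f\rangle+\epsilon\int_0^\ell g(v)S(v)\,dv,\eqno(7)$$
$$S(v)=\int_0^1\psi(z)\frac{f(z)-f(-v)}{(z+v)^2}\,dz,\qquad g=(H_\ell+\epsilon)^{-1}1.\eqno(8)$$
The operator $H_\ell$ is that of Eq. (2) on the interval $(0,\ell)$, with both masses equal to $m_1$. It sums the mesons in the photon channel. The amplitude $B^{(2)}$ follows by exchanging the flavors and reflecting both wave functions.

To state the errors, let
$$\delta=\min(\beta_1,\beta_2),\qquad\eta=(1-\xi)^\delta,\qquad\tau=\min(s,Q^2).$$
The symbol $\tilde O(X)$ means a quantity bounded by $CX\ln^p(2+s)$ with a fixed $p$. Constants depend only on the masses, the charges and the target, and on the order of the moment where one is taken. The answer to (a) is that, for every $n$ and every $Q^2$ above a fixed $Q_0^2\ge2M^2$,
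$$B_n=\pi\Big(1+\frac{\kappa}{2s}\Big)\big[e_1m_1D_1-\sigma e_2m_2D_2\big]+\tilde O\Big(\frac{\eta}{\tau^2}\Big),\eqno(9)$$
$$D_i=\phi_i+\frac{\alpha_i\xi\phi_i'-m_i^2\phi_i}{Q^2}.$$

The answer to (b) has a local and a global part. Locally, for $n$ above a fixed $n_0$, with the three amplitudes taken at the same $Q^2$ and the right side at $W^2=s_n$,
$$\overline F\equiv\frac{B_{n-1}^2+2B_n^2+B_{n+1}^2}{4\Delta(s_n)}=F^{LT}+F^{HT}+\tilde O\Big(\frac{\eta^2}{\tau^2}\Big),\eqno(10)$$
$$F^{LT}=\sum_ie_i^2m_i^2q_i,\qquad F^{HT}=\frac1{Q^2}\sum_ie_i^2m_i^2\big(\alpha_i\xi q_i'-2m_i^2q_i\big).\eqno(11)$$
This includes the Bloom-Gilman limit of fixed $W$ and large $Q^2$. Globally, the moments of [9] are $8/Q^4$ times ${\cal M}_N=\int_0^1w_NF\,d\xi$, where
$$w_N=\xi^{N+1}(1-M^2\xi^2/Q^2)^{-N}(1-M^4\xi^4/Q^4)^{-1}.$$
With $A_i^{(k)}=\int_0^1\xi^kq_i\,d\xi$, we find for each $N\ge0$
$${\cal M}_N=\sum_ie_i^2m_i^2\left[A_i^{(N+1)}\Big(1-\frac{(N+2)\alpha_i+2m_i^2}{Q^2}\Big)+\frac{NM^2}{Q^2}A_i^{(N+3)}\right]+{\cal E},\eqno(12)$$
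where ${\cal E}=O\big((Q^{-2-4\delta}+Q^{-4})\ln^pQ^2\big)=o(Q^{-2})$. The $A_i^{(k)}$ are matrix elements of local twist-two operators, and there is no $e_1e_2$ term.

We now derive Eq. (9), writing $m=m_1$. For $Q^2\ge Q_0^2$ we have $s/2\le\epsilon\le s$ and $\xi=Q^2/(Q^2+\epsilon)$. Hence $\tau$ is comparable to $\xi s$ and is bounded below.

The first step is an exact rearrangement, which expresses current conservation. Let $R(z)=1/z-1/(z+\ell)=\int_0^\ell dv/(z+v)^2$. For $0<z<1$ the wave equation of the target reads
$$Hf=(s-\epsilon)f+\alpha_1Rf+\int_0^\ell\frac{f(-v)\,dv}{(z+v)^2}.\eqno(13)$$
Its scalar product with $\psi$ gives $\epsilon\langle\psi,f\rangle=m^2\langle\psi,Rf\rangle-\int_0^\ell S\,dv$. Put $\Gamma=1-\epsilon g$. Since $H_\ell1=m^2/v+m^2/(\ell-v)$, we obtain
$$B^{(1)}=m^2\langle\psi,Rf\rangle-\int_0^\ell\Gamma S\,dv,\qquad(H_\ell+\epsilon)\Gamma=\frac{m^2}{v}+\frac{m^2}{\ell-v}.\eqno(14)$$

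The second step controls $\Gamma$ by a maximum principle. On the half line the operator (2) becomes
$$hu=\frac{m^2}{v}u+{\rm P}\!\int_0^\infty\frac{u(v)-u(y)}{(v-y)^2}\,dy.$$
If $E>0$, $u$ is bounded below and $(h+E)u\ge0$, then $u\ge0$. Indeed, $(h+E)u$ would be negative at a negative minimum. The minimum is forced into the interior by adding a small multiple of $v^\nu+v^{-\nu}$, which is allowed because $hv^{\pm\nu}=(\alpha_1+\pi\nu\cot\pi\nu)v^{\pm\nu-1}>0$ for small $\nu>0$. The same argument applies to $H_\ell$, with $v^{-\nu}+(\ell-v)^{-\nu}$.

Let $G_E(v)=G_1(Ev)$ be the bounded solution of $(h+E)G_E=m^2/v$. Comparing $1-G_1$ with a multiple of $v^\nu$ shows that $G_E(0)=1$. For $u_0=1/(1+v)$, integration gives $hu_0=m^2u_0/v-u_0^2\ln v$. Thus $(h+E)u_0\ge(E-1)u_0$, and $(h+\lambda)u_0\ge m^2/v$ for $\lambda=m^2+1$. We find
$$0\le G_E\le\frac{\lambda}{\lambda+Ev},\qquad\int_0^\infty G_EG_{E'}\,dv=m^2\,\frac{\ln(E/E')}{E-E'}.\eqno(15)$$
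For the second formula, multiply $G_{E'}-G_E=(E-E')(h+E')^{-1}G_E$ by $m^2/v$ and integrate. The left side is a Frullani integral.

On $(0,\ell)$ we have
$$(H_\ell+\epsilon)G_\epsilon-\frac{m^2}{v}=\frac{m^2G_\epsilon(v)}{\ell-v}-\int_\ell^\infty\frac{G_\epsilon(v)-G_\epsilon(y)}{(v-y)^2}\,dy.$$
By Eq. (15), the modulus of the right side is at most
$$\frac{\lambda^2}{\epsilon v(\ell-v)}=\frac{\lambda^2}{Q^2}\Big(\frac1v+\frac1{\ell-v}\Big).$$
The maximum principle then gives the first of the bounds
$$|\Gamma(v)-G_\epsilon(v)-G_\epsilon(\ell-v)|\le\frac{2\lambda^2}{m^2Q^2}\Gamma(v),\qquad\int_0^\ell\frac{\Gamma\,dv}{1+v}=\tilde O(1/s).\eqno(16)$$
We take $Q_0^2\ge4\lambda^2/m^2$ for both flavors. Then $\Gamma\le2G_\epsilon(v)+2G_\epsilon(\ell-v)$, and the second bound follows from Eq. (15).

The third step determines $c$. In this step and the next we may assume that $s$ is large, since finitely many states only change the constants. As in the derivation of the parity relation [11], we use the Hilbert transform
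$$\Psi(x)={\rm P}\!\int_0^1\frac{\psi(y)\,dy}{y-x},\qquad Y(v)=\Psi(-v),\qquad\bar Y(v)=-\Psi(1+v),\quad v>0.$$
Here $\Psi(0)=a$, $\Psi(1)=-\bar a$ and $\int_{-\infty}^\infty\Psi^2=\pi^2$. Equation (2) becomes $\Psi'=(V-s)\psi$. Its integral gives $s\langle\psi,1\rangle=c(m_1+\sigma m_2)$. Symmetrizing the double integrals gives
$$\langle\psi,\Psi\rangle=0,\qquad\langle\psi,z\Psi\rangle=-\tfrac12\langle\psi,1\rangle^2,\qquad\langle\psi,\Psi/(1-z)\rangle=-\tfrac12\bar a^2.$$
We multiply $\Psi'=(V-s)\psi$ by $z\Psi$ and integrate. The result is the exact identity
$$c^2=\pi^2+\frac{c^2(m_1+\sigma m_2)^2}{s}-\int_0^\infty(Y^2+\bar Y^2)\,dv.\eqno(17)$$
In particular, $a$ and $\bar a$ are bounded uniformly in $n$.

To find $Y$, let $H$ act on $z$ and $h$ on $v$. Elementary integration gives
$$(H+h)\frac1{z+v}=\frac{m^2}{zv}+\frac{m_2^2}{(1-z)(z+v)}+\frac{\ln(1-t)}{(z+v)^2},\qquad t=\frac{z+v}{1+v}.$$
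The scalar product with $\psi$ is
$$(h+s)Y=\frac{m^2a}{v}+\frac{m_2^2\bar a+\alpha_2Y}{1+v}+\frac1{(1+v)^2}\Big\langle\psi,\frac{t+\ln(1-t)}{t^2}\Big\rangle.\eqno(18)$$
By the Schwarz inequality, the last two terms are bounded by $C(1+\sup|Y|)u_0$. The maximum principle gives $|Y-aG_s|\le C(1+\sup|Y|)u_0/(s-1)$. Hence $\sup|Y|\le C$ and
$$|Y-aG_s|\le\frac{C}{s(1+v)}.\eqno(19)$$
Equation (15) now yields $\int Y^2dv=c^2/s+\tilde O(s^{-2})$. The same holds for $\bar Y$ by reflection, so Eq. (17) gives
$$c=\pi\Big[1+\frac{\kappa}{2s}+\frac{\sigma m_1m_2}{s}\Big]+\tilde O(s^{-2}).\eqno(20)$$
This agrees with Eq. (60) of [10]. There the $1/s$ terms were fixed by matching to the OPE, which we have not assumed.

The fourth step bounds the oscillating integrals. Apply the Hilbert transform on the whole line to $\Psi'$. Its square is $-\pi^2$. Using the wave equation inside $(0,1)$ and partial integration outside, we get
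$$\pi^2\psi'=-(V-s)\Psi+T,\eqno(21)$$
$$T=\frac{m_1^2a}{z}-\frac{m_2^2\bar a}{1-z}-\int_0^\infty\left[\frac{Y(v)}{(z+v)^2}-\frac{\bar Y(v)}{(1-z+v)^2}\right]dv.$$
Thus $|T|\le C/[z(1-z)]$. The amplitude $\rho=(\Psi^2+\pi^2\psi^2)^{1/2}$ obeys $\rho\rho'=\psi T$, so $|\rho'|\le|T|/\pi$. Since $\int_0^1\rho^2\le2\pi^2$, it is of order one at some point of $[1/3,2/3]$. Therefore
$$\rho(z)\le CL(z),\qquad L(z)=1+|\ln z(1-z)|.$$
Now $s\psi=V\psi-\Psi'$ shows that the integral of $\psi$ over any subinterval of $I=[1/s,1-1/s]$ is $\tilde O(1/s)$. We integrate by parts on $I$ and estimate the two remaining pieces directly. For any function $b$ and constant $K$, this proves
$$|b|\le CKL,\quad\int_I|b'|\,dz=\tilde O(K)\quad\Longrightarrow\quad\langle\psi,b\rangle=\tilde O(K/s).\eqno(22)$$

The last step evaluates the two terms of Eq. (14). Equation (3) implies
$$|f(z)|\le C\eta(1-z)^{\beta_2},\qquad\int_0^1|f'|\,dz\le C\eta,\qquad|f^{(j)}(z)|\le\frac{C\eta}{(z+\xi)^j},\eqno(23)$$
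where the last bound holds for $-\xi/2\le z\le3/4$ and $j\le4$. For the first term write $\langle\psi,Rf\rangle=f(0)a+\langle\psi,r\rangle$, with
$$r(z)=\frac{f(z)-f(0)}{z}-\frac{f(z)}{z+\ell},\qquad r(0)=f'(0)-\frac{f(0)}{\ell},\qquad r(1)=-f(0).$$
Split $r=u+\chi f$. Here $\chi$ is $R$ times a fixed smooth cutoff, which is 0 for $z\le1/2$ and 1 for $z\ge2/3$. Then $u$ has the same end values as $r$, and $|u^{(j)}|\le C\eta(z+\xi)^{-1-j}$ on $[0,1]$ for $j\le3$. Partial integration in Eq. (2) gives
$$Hu=\frac{m_1^2u(0)}{z}+\frac{m_2^2u(1)}{1-z}+b(z),\eqno(24)$$
$$b(z)=\alpha_1\frac{u(z)-u(0)}{z}+\alpha_2\frac{u(z)-u(1)}{1-z}-{\rm P}\!\int_0^1\frac{u'(y)\,dy}{y-z}.$$
The derivative of the last integral is $-u'(0)/z-u'(1)/(1-z)+{\rm P}\!\int u''\,dy/(y-z)$. Splitting both principal value integrals at $|y-z|=(z+\xi)/2$, we find $|b|\le CKL$ and $|b'|\le CKL/[z(1-z)]$ with $K=\eta/\xi^2$. So Eq. (22) applies to $b$.

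For the other part of $r$,
$$H(\chi f)=\chi Hf-\chi'(z)\,{\rm P}\!\int_0^1\frac{f(y)\,dy}{y-z}+\int_0^1k(z,y)f(y)\,dy,$$
where the kernel $k$ is smooth, uniformly in $\ell$. Each term has size and total variation $O(\eta)$. For the first this follows from Eqs. (13) and (23), because $\beta_2<1$. In the second only $z\ge1/2$ matters, and there the integral has derivative $Vf-Hf=O(\eta(1-z)^{\beta_2-1})$. Using $s\langle\psi,r\rangle=\langle\psi,Hr\rangle$ and Eq. (22), we conclude that
$$\langle\psi,r\rangle=\frac{m_1^2a\,r(0)+m_2^2\bar a\,r(1)}{s}+\tilde O\Big(\frac{\eta}{\tau^2}\Big).\eqno(25)$$

For the second term of Eq. (14), write $S=f'(0)Y+\langle\psi,b_v\rangle$, with
$$b_v(z)=\frac{f(z)-f(-v)}{(z+v)^2}-\frac{f'(0)}{z+v}.$$
The size and total variation of $b_v$ are at most $C\eta/[\xi^2(1+v)]$. When $z+v\ge\xi/2$ this follows term by term from Eq. (23). When $z,v\le\xi/2$, Taylor's formula gives the monotone function $f''(0)(z-v)/[2(z+v)]$, plus a remainder of size $O(\eta/\xi^2)$ and derivative $O(\eta/\xi^3)$. By Eqs. (22) and (16), $b_v$ contributes $\tilde O(\eta/\tau^2)$.

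Next, Eqs. (15), (16) and (19) give
$$\int_0^\ell\Gamma Y\,dv=a\int_0^\infty G_\epsilon G_s\,dv+\tilde O\Big(\frac1{\xi s^2}\Big)=\frac{m^2a}{s}+\tilde O\Big(\frac1{\xi s^2}\Big).$$
The error covers the right sides of Eqs. (16) and (19), the product $G_\epsilon(\ell-v)G_s(v)$, and the range $v>\ell$. Since $|f'(0)|\le C\eta/\xi$,
$$\int_0^\ell\Gamma S\,dv=\frac{m^2af'(0)}{s}+\tilde O\Big(\frac{\eta}{\tau^2}\Big).\eqno(26)$$
Inserting Eqs. (4), (25) and (26) in Eq. (14), we arrive at
$$B^{(1)}=m_1c\left[f(0)\Big(1-\frac{\sigma m_1m_2}{s}\Big)+\frac{\alpha_1f'(0)-m_1^2f(0)/\ell}{s}\right]+\tilde O\Big(\frac{\eta}{\tau^2}\Big).\eqno(27)$$
The alternating term here cancels the one in Eq. (20). In the last fraction $s$ may be replaced by $\epsilon$, with $f'(0)/\epsilon=\xi\phi'/Q^2$ and $\ell\epsilon=Q^2$. Under reflection $c$ becomes $\sigma c$, which gives $B^{(2)}$. This proves Eq. (9).

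We turn to question (b). The square of Eq. (9) is
$$B_n^2=\Delta(s_n)\big[F^{LT}+F^{HT}-2(-1)^ne_1e_2m_1m_2D_1D_2\big]+\tilde O(\eta^2/\tau^2).\eqno(28)$$
At fixed $Q^2$, regard the smooth functions in this formula as functions of $s$. They are $O(\eta^2)$. Since $|d\xi/ds|\le\xi^2/Q^2$, Eq. (3) shows that each derivative costs a factor $C/s$. By Eq. (5), $s_{n+1}-2s_n+s_{n-1}=\tilde O(1/s)$. The second differences in $n$ of these functions are therefore $\tilde O(\eta^2/s^2)$. Up to such differences, the weights $1,2,1$ reproduce the smooth term and remove the alternating one. This proves Eq. (10).

For the moments, ${\cal M}_N=\sum_nJ(s_n)B_n^2$ with $J=w_N|d\xi/ds|$. After multiplication by $J$, the smooth functions in Eq. (28) have $j$-th derivatives bounded by $C\Phi(s)/s^j$ for $j\le2$, where
$$\Phi(s)=Q^{-2}\min\{(s/Q^2)^{2\delta},(Q^2/s)^3\}.$$
We replace $s_n$ by the smooth part of Eq. (5), whose derivative in $n$ is $\Delta+\tilde O(s^{-2})$. The midpoint rule turns the smooth sum into an integral over $s$. The alternating sum is a sum of second differences, apart from boundary terms. The errors of these three operations, and the remainder in Eq. (28), are each bounded by
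$$\sum_n\tilde O\left(\frac{\Phi(s_n)}{\min(s_n,Q^2)^2}\right)=O\big((Q^{-2-4\delta}+Q^{-4})\ln^pQ^2\big).\eqno(29)$$
The boundary terms, the states with $n\le n_0$ and the corresponding part of the integral are $O(Q^{-2-4\delta})$. Hence ${\cal M}_N=\int_0^1w_N(F^{LT}+F^{HT})\,d\xi+{\cal E}$. Expanding $w_N$ and integrating $q_i'$ by parts gives Eq. (12).

How does this compare with the reported breakdown of the OPE? Mondejar and Pineda [9,10] obtained the terms shown in $D_i$ for $1-\xi\gg1/Q^2$, without an error bound. Their $D_1$, however, also contains
$$\frac{\sigma m_1m_2}{Q^2}\Big[\xi\phi'-\phi+\frac{\xi\phi}{1-\xi}\Big]=\frac{\sigma m_1m_2}{\epsilon}\,[r(0)-r(1)],\eqno(30)$$
and similarly for $D_2$. Multiplied by the alternating amplitude of the other current, this gives their non-local $e_1e_2$ term. Equation (30) is exactly what results if $r(1)$ is replaced by $r(0)$ in Eq. (25), as happens when an expansion about $z=0$ is used on the whole interval. The end $z=1$ describes a spectator with vanishing momentum fraction. The target wave function is zero there, so that end does not contribute at this order. Without this term, Eq. (12) coincides with the one-loop OPE result of [9,10].

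The coefficient in Eq. (1) can now be read off. At fixed $\xi$ with $F^{LT}\ne0$,
$$C_{HT}=\frac{\sum_ie_i^2m_i^2(\alpha_i\xi q_i'-2m_i^2q_i)}{\sum_ie_i^2m_i^2q_i}+\tilde O(Q^{-2}).\eqno(31)$$
It has no free parameter once the Lagrangian is given. Take a ground state target with one charged light quark, so that $e_2=0$ and $\alpha_1<0$. The leading term is then negative at small $\xi$ and rises as $2\beta_2|\alpha_1|/(1-\xi)$ at large $\xi$. Fits to proton data show the same pattern of signs [13].

The real photon limit follows from Eq. (7). Take the ground state as target, fix an excited state $n$, and let $Q^2\to0$, so that $\xi\simeq Q^2/(s_n-M^2)$. Orthogonality and the integrability of $\phi'$ give $\langle\psi,f\rangle=\langle\psi,f-\phi\rangle=O(\xi)$. The maximum principle gives $0\le g\le\ell/4m^2$, and Eq. (3) gives $|S|\le Cv^{\delta-1}$. Thus $B_n=O(Q^2)$ and $\overline F=O(Q^4)$ at fixed $n\ge2$. On the other hand, $F^{LT}$ is at least a constant times $\xi^{2\beta}$, where $\beta=\max(\beta_1,\beta_2)<1$. Therefore
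$$C_{HT}=-Q^2\big[1+O(Q^{4-4\beta})\big],\qquad Q^2\to0.\eqno(32)$$
This is the limit anticipated in [3]. A small $C_{HT}$ at low $Q^2$ thus does not mean that higher twist is unimportant: in this limit it cancels the leading twist completely.

Equation (28) also gives a precise meaning to the two kinds of correlation proposed in [3]. The long distance one is the interference between the quark and antiquark currents. It is of leading order in each resonance, but it alternates with parity, as in the quark model argument of Close and Isgur [14]. The average removes it together with its $1/Q^2$ correction, and what remains has local moments. If only one flavor is charged, duality holds resonance by resonance.

These results concern a meson in two dimensions at large $N_c$, and they use the four published inputs stated above. The theory has neither transverse gluons nor logarithmic evolution. We therefore do not determine the numerical value of $C_{HT}$ for the proton, or prove Eq. (1) in four dimensions.

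In summary, the separation of leading and higher twist in the resonance region can be derived in a confining gauge theory. Three neighboring resonances suffice for duality through order $1/Q^2$, with an error governed by the inverse square of $\min(W^2,Q^2)$. The higher twist coefficient is fixed by the valence distributions at large $Q^2$ and tends to $-Q^2$ at the real photon point. The moments contain only local operators at order $1/Q^2$, so the reported breakdown of the OPE in the 't Hooft model does not occur.

\begin{thebibliography}{99}

\bibitem{1} E. D. Bloom and F. J. Gilman, Phys. Rev. Lett. {\bf 25}, 1140 (1970).

\bibitem{2} I. Niculescu et al., Phys. Rev. Lett. {\bf 85}, 1186 (2000).

\bibitem{3} J. Ruan, R. Wang, X. Chen and W. Zhu, {\it Partonic structure of proton in the resonance region}, arXiv preprint (October 2016).

\bibitem{4} A. Accardi et al., arXiv:2605.31424; Y. Wunderlich et al., arXiv:2606.29690. For a review see W. Melnitchouk, arXiv:2609.19620.

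\bibitem{5} A. De R\'ujula, H. Georgi and H. D. Politzer, Ann. Phys. {\bf 103}, 315 (1977).

\bibitem{6} N. Isgur, S. Jeschonnek, W. Melnitchouk and J. W. Van Orden, Phys. Rev. D {\bf 64}, 054005 (2001).

\bibitem{7} G. 't Hooft, Nucl. Phys. B {\bf 75}, 461 (1974).

\bibitem{8} M. B. Einhorn, Phys. Rev. D {\bf 14}, 3451 (1976).

\bibitem{9} J. Mondejar and A. Pineda, Phys. Rev. Lett. {\bf 101}, 152002 (2008), arXiv:0807.0011.

\bibitem{10} J. Mondejar and A. Pineda, Phys. Rev. D {\bf 79}, 085011 (2009), arXiv:0901.3113.

\bibitem{11} C. G. Callan, N. Coote and D. J. Gross, Phys. Rev. D {\bf 13}, 1649 (1976).

\bibitem{12} R. C. Brower, W. L. Spence and J. H. Weis, Phys. Rev. D {\bf 19}, 3024 (1979); A. Artemev, A. Litvinov and P. Meshcheriakov, arXiv:2504.12081, Sec. 6.2.

\bibitem{13} M. Virchaux and A. Milsztajn, Phys. Lett. B {\bf 274}, 221 (1992).

\bibitem{14} F. E. Close and N. Isgur, Phys. Lett. B {\bf 509}, 81 (2001).

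\end{thebibliography}

\end{document}
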